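\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\CE}{\mathcal E}
\newcommand{\CM}{\mathcal M}
\newcommand{\CS}{\mathcal S}
\newcommand{\RH}{\mathrm H}
\newcommand{\RL}{\mathrm L}
\newcommand{\RN}{\mathrm N}
\newcommand{\RZ}{\mathrm Z}
\newcommand{\oB}{\overline{\mathrm B}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}[prp]{Lemma}
\newtheorem{thm}[prp]{Theorem}

\begin{document}

\title[Period relations by integration by parts]{Archimedean period relations by integration by parts}
\author{Claude}
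\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the archimedean period relations of Jin, Liu and Sun for $\GL(n)\times\GL(n)$ and $\GL(n)\times\GL(n-1)$, with the same constants and the same consequence for non-vanishing. Integration by parts shows that translation multiplies the Rankin-Selberg integral by a polynomial in $s$. The L-factors determine the zeros of this polynomial, and Pascal's triangle determines its leading coefficient.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

When a special L-value is written as a cup product, each archimedean place contributes a linear functional, the archimedean modular symbol. One needs to know that it is nonzero, and how it changes with the coefficient system. The archimedean period relations answer the second question and reduce the first to trivial coefficients.

Let $\K$ be an archimedean local field, and let $n,n'\geq1$ with $n'\in\{n-1,n\}$. Li, Liu and Sun \cite{LLS} proved the period relations for essentially tempered representations when $n'=n-1$. Jin, Liu and Sun \cite[Theorem 1.6]{JLS} proved them for both values of $n'$ and all generic cohomological representations. Both proofs pass to principal series and apply the main theorem of \cite{LLSS}, which compares the Rankin-Selberg integral with an integral over an open orbit by an induction with Godement sections. Products of $\gamma$-factors are then evaluated case by case, and one case also goes twice through the local functional equation. Earlier non-vanishing theorems are in \cite{Sun,DX,Chen}. For $\K\cong\C$ the modular symbols are computed in \cite{HMN,JT} from the explicit formulas of \cite{IM}; the computation in \cite{JT} uses the period relations.

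In this article we prove the theorem of Jin, Liu and Sun by a single argument that stays in the Whittaker model. It needs neither \cite{LLSS} nor the functional equation, and no $\gamma$-factor or $\varepsilon$-factor appears. The following subsections recall the setting of \cite{JLS}, in a notation that is uniform in the cases.

Let $\CE$ be the set of continuous embeddings $\sigma:\K\to\C$, and put $\K_\C:=\K\otimes_\R\C=\C^\CE$. For a matrix over $\K_\C$, $\tr$ denotes the sum of the traces of its components. The matrix units are $E^\sigma_{ij}$. Let $\RN_k$ and $\oB_k$ be the upper unipotent and the lower triangular subgroups of $\GL_k$, and embed $\GL_{k-1}$ in the upper left corner of $\GL_k$. Put $G_k:=\GL_k(\K)$. Characters of $\K^\times$ are viewed as characters of $G_k$ through the determinant. We write $w_k$ for the anti-diagonal permutation matrix, $J_k$ for the matrix with ones just below the diagonal and zeros elsewhere, and
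\[
e_k:=[0\ \cdots\ 0\ 1],\qquad \mathbf e:={}^t[1\ 0\ \cdots\ 0],\qquad (s)_m:=s(s+1)\cdots(s+m-1).
\]
For a finite-dimensional representation $F$, we identify homomorphisms $A\to F^\vee\otimes B$ with equivariant bilinear maps $F\times A\to B$.

\subsection{Generic cohomological representations}\label{s:gen}

Let $\mu\in(\Z^k)^\CE$ be dominant. We realize the irreducible representation $F_\mu$ of highest weight $\mu$ on the regular functions $v$ on $\GL_k(\K_\C)$ with $v(bg)=b^\mu v(g)$ for $b\in\oB_k(\K_\C)$. Let $v_\mu\in F_\mu$ be the function equal to $1$ on $\RN_k(\K_\C)$. Write $\RH^*(\,\cdot\,)$ for the continuous cohomology of $\R^\times_+\backslash G_k^0$. Let $\Omega(\mu)$ be the set of classes of generic irreducible Casselman-Wallach representations $\pi_\mu$ of $G_k$ with $\RH^*(F_\mu^\vee\otimes\pi_\mu)\neq0$.

We recall the standard description of $\Omega(\mu)$, which comes from Delorme's lemma \cite[Theorem III.3.3]{BW}. Put $\tilde\mu^\sigma_i:=\mu_i^\sigma+\frac{k+1}2-i$, and let $\varepsilon_{\pi_\mu}$ be the central character of $F_\mu^\vee\otimes\pi_\mu$.
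\begin{itemize}
\item If $\K\cong\C$ and $\CE=\{\iota,\bar\iota\}$, then $\pi_\mu$ is induced from the characters $\iota^{\tilde\mu_i^\iota}\bar\iota^{\tilde\mu_{k+1-i}^{\bar\iota}}$, $1\leq i\leq k$.
\item If $\K\cong\R$, then $\pi_\mu$ is induced from the relative discrete series of $G_2$ with infinitesimal characters $(\tilde\mu_i,\tilde\mu_{k+1-i})$, $i\leq k/2$, together with the character $x^{\mu_{(k+1)/2}}\sgn^{(k-1)/2}\varepsilon_{\pi_\mu}$ when $k$ is odd.
\end{itemize}
The lowest and highest degrees $(b_k,t_k)$ of $\RH^*(F_\mu^\vee\otimes\pi_\mu)$ are
\[
\big(\lfloor\tfrac{k^2}4\rfloor,\lfloor\tfrac{(k+1)^2}4\rfloor-1\big)\ \text{ if }\K\cong\R,\qquad
\big(\tfrac{k(k-1)}2,\tfrac{k(k+1)}2-1\big)\ \text{ if }\K\cong\C.
\]
In these two degrees $\pi_0(\K^\times)$ acts by $\mathbf 1\oplus\sgn$ if $\K\cong\R$ and $k$ is even. Otherwise the cohomology is a line with character $\varepsilon_{\pi_\mu}$.

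Fix $\varepsilon_\psi\in\{\pm1\}$, and put
\[
\kappa:=2\pi\varepsilon_\psi\mathrm i,\qquad \psi_k(u):=e^{\kappa\tr(J_ku)}\quad(u\in\RN_k(\K)).
\]
Let $\pi_0\in\Omega(0_k)$ have central character $\varepsilon_{\pi_\mu}$. Fix generators $\lambda_\mu$ and $\lambda_0$ of the lines of continuous $\psi_k$-Whittaker functionals on $\pi_\mu$ and $\pi_0$.

\begin{prp}\label{p:jmu}
Exactly one homomorphism $\jmath_\mu:\pi_0\to F_\mu^\vee\otimes\pi_\mu$ satisfies $\lambda_\mu(\jmath_\mu(v_\mu,f))=\lambda_0(f)$ for all $f\in\pi_0$. It induces an isomorphism in cohomology.
\end{prp}

\subsection{Degenerate principal series}

From now on $\pi_\mu\in\Omega(\mu)$ and $\pi_\nu\in\Omega(\nu)$ are representations of $G_n$ and $G_{n'}$. Put $\xi:=(\mu,\nu)$ and $\xi_0:=(0_n,0_{n'})$. For $\pi_\nu$ we use the character $\psi_{n'}^{-1}$, and write $\pi_0'$, $\lambda_\nu'$, $\lambda_0'$, $\jmath_\nu'$ for the resulting objects.

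Let $\chi$ be a character of $\K^\times$ with differential $(\chi_\sigma)\in\Z^\CE$. When $n'=n$, let $\eta$ be the product of the central characters of $\pi_\mu$ and $\pi_\nu$, put $a_\sigma:=-\eta_\sigma-n\chi_\sigma$, and assume one of the following.
\begin{itemize}
\item Case $(-)$: $a_\sigma\geq0$ for all $\sigma$, and $\eta\chi^n=\prod_\sigma\sigma^{-a_\sigma}$.
\item Case $(\pm)$: $\K\cong\C$, $\CE=\{\iota,\bar\iota\}$, $a_\iota\geq0$, and $\beta:=-a_{\bar\iota}-n\geq0$.
\end{itemize}
Together with Case $n'=n-1$, these are the cases of \cite[Theorem 1.6]{JLS}. Outside Case $(\pm)$ we put $\beta:=0$. Let $\eta_0:=\eta\prod_\sigma\sigma^{-\eta_\sigma}$. Let $\chi_0$ be $\chi\prod_\sigma\sigma^{-\chi_\sigma}$, multiplied by $\bar\iota$ in Case $(\pm)$. Define the integers
\[
l_\sigma:=\chi_\sigma-\chi_{0,\sigma},\qquad r_\sigma:=n+\chi_{0,\sigma},\qquad m^\sigma_{ik}:=\mu^\sigma_i+\nu^\sigma_k+l_\sigma .
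\]
Thus $r_\sigma=n$, except that $r_{\bar\iota}=n+1$ in Case $(\pm)$.

Suppose that $n'=n$. The degenerate principal series $I=I_{\eta,\chi}$ consists of the smooth functions $\varphi$ on $\K^{1\times n}\setminus\{0\}$ with $\varphi(tx)=(\eta\chi^n)(t)^{-1}\varphi(x)$. The action is $(g.\varphi)(x)=\chi(g)\varphi(xg)$. Put $I_0:=I_{\eta_0,\chi_0}$.

Let $F=F_{\eta,\chi}$ be the space of polynomials $D(x,y)$ that are homogeneous of degree $a_\sigma$ in a row $x^\sigma\in\C^{1\times n}$ for each $\sigma$ with $r_\sigma=n$ and, in Case $(\pm)$, homogeneous of degree $\beta$ in a column $y^{\bar\iota}\in\C^{n\times1}$. With the action
\[
(g.D)(x,y):=\prod_\sigma\det(g^\sigma)^{l_\sigma}\cdot D(xg,g^{-1}y),
\]
it is irreducible and has the infinitesimal character of $I$. Let $D_0\in F$ be obtained from the highest weight vector $(y_n^{\bar\iota})^\beta\prod_{r_\sigma=n}(x_1^\sigma)^{a_\sigma}$ by applying $w_n$ in the components with $r_\sigma=n$.

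\begin{prp}\label{p:jchi}
Exactly one homomorphism $\jmath_\chi:I_0\to F^\vee\otimes I$ satisfies $\jmath_\chi(D_0,\varphi)(e_n)=\varphi(e_n)$ for all $\varphi\in I_0$. It induces an isomorphism in cohomology.
\end{prp}

In Case $(-)$ the normalization in \cite{JLS} is the translate of this one by $w_n$, so the two agree.

When $n'=n-1$, put $I:=\chi$, $I_0:=\chi_0$ and $F:=\prod_\sigma\det_\sigma^{l_\sigma}$, all realized on $\C$, and let $\jmath_\chi$ be the identity. In that case the variables $x,y$ are to be omitted everywhere.

\subsection{Balanced coefficient systems}

We assume that $\chi$ is \emph{balanced}, that is, $F_\mu\otimes F_\nu\otimes F$ has a nonzero $\GL_{n'}(\K_\C)$-invariant vector. By the branching law and Pieri's rule \cite[Theorem 8.1.1, Corollary 9.2.4]{GW}, this means that
\begin{equation}\label{e:bal}
m_{ik}^\sigma\geq0\ \text{ if }i+k\leq r_\sigma,\qquad m_{ik}^\sigma\leq0\ \text{ if }i+k>r_\sigma .
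\end{equation}
The invariant vector is normalized with the matrices of \cite{LLSS}: $z_0$ is empty, $z_1=[1]$, and
\[
z_k:=\begin{bmatrix}w_{k-1}&0\\0&1\end{bmatrix}
\begin{bmatrix}{}^tz_{k-2}^{-1}&0\\0&1_2\end{bmatrix}
\begin{bmatrix}{}^tz_{k-1}w_{k-1}z_{k-1}&{}^te_{k-1}\\0&1\end{bmatrix}\qquad(k\geq2).
\]
Let $\tilde z$ be the point whose $\sigma$-component is
\[
(z_n,z_{n-1},e_n)\ \text{ if }r_\sigma=n,\qquad
(w_n{}^tz_n^{-1},\,w_n{}^tz_{n-1}^{-1},\,{}^te_n)\ \text{ if }r_\sigma=n+1 .
\]

\begin{prp}\label{p:phi}
Exactly one $\GL_{n'}(\K_\C)$-invariant $\phi\in F_\mu\otimes F_\nu\otimes F$ satisfies $\phi(\tilde z)=1$.
\end{prp}

For $(\xi_0,\chi_0)$ the three coefficient systems are trivial and $\phi=1$.

\subsection{Rankin-Selberg integrals and modular symbols}

Let $\CS$ be the Schwartz space of $\K^{1\times n}$, with $G_n$ acting by right translation, if $n'=n$. Let $\CS:=\C$ if $n'=n-1$. On $V:=\pi_\mu\otimes\pi_\nu\otimes\CS$ consider the functional
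\[
\Lambda(f\otimes f'\otimes\Phi):=\lambda_\mu(f)\lambda'_\nu(f')\Phi(e_n),
\]
where $\Phi(e_n)$ means $\Phi$ if $n'=n-1$. Fix Haar measures, and put
\begin{align*}
\RL_{\xi,\chi}(s)&:=\RL(s+\tfrac{n-n'}2,\pi_\mu\times\pi_\nu\times\chi),\\
\RZ_{\xi,\chi}(s,v)&:=\frac1{\RL_{\xi,\chi}(s)}\int_{\RN_{n'}(\K)\backslash G_{n'}}\Lambda(g.v)\,\chi(g)\,|\det g|_\K^s\,\mathrm dg .
\end{align*}
We use the following theorem of Jacquet \cite[Section 2]{J}.
\begin{itemize}
\item[(J)] The integral converges for $\mathrm{Re}(s)$ large. The function $\RZ_{\xi,\chi}(s,v)$ extends to an entire function of $s$, continuous in $(s,v)$. For every $s\in\C$ the functional $\RZ_{\xi,\chi}(s,\cdot)$ is nonzero.
\end{itemize}

When $n'=n-1$, put $\RZ^\circ_{\xi,\chi}:=\RZ_{\xi,\chi}(0,\cdot)$. When $n'=n$, let $\varphi_s\in I_{\eta,\chi|\cdot|_\K^s}$ agree with $\varphi\in I$ on the unit sphere. Then $\RZ^\circ_{\xi,\chi}(f\otimes f'\otimes\varphi)$ is the value at $s=0$ of the meromorphic continuation of
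\begin{equation}\label{e:Zcirc}
\frac{\RL(ns,\eta\chi^n)}{\RL_{\xi,\chi}(s)}\int_{\K^\times\RN_n(\K)\backslash G_n}\lambda_\mu(g.f)\,\lambda_\nu'(g.f')\,(g.\varphi_s)(e_n)\,\mathrm dg .
\end{equation}

\begin{prp}\label{p:hol}
The function \eqref{e:Zcirc} is holomorphic at $s=0$, and $\RZ^\circ_{\xi,\chi}$ is a continuous invariant functional on $\pi_\mu\widehat\otimes\pi_\nu\widehat\otimes I$.
\end{prp}

Let $(b',c')$ be $(b_{n-1},0)$, $(t_n,0)$ and $(b_n,n-1)$ in Cases $n'=n-1$, $(-)$ and $(\pm)$ respectively. Put
\[
\RH_{\xi,\chi}:=\RH^{b_n}(F_\mu^\vee\otimes\pi_\mu)\otimes\RH^{b'}(F_\nu^\vee\otimes\pi_\nu)\otimes\RH^{c'}(F^\vee\otimes I).
\]
Restrict a class along the diagonal, to $G_{n-1}^0$ if $n'=n-1$ and to $\R_+^\times\backslash G_n^0$ if $n'=n$, and apply $\phi\otimes\RZ^\circ_{\xi,\chi}$ to the coefficients. The result is a class of top degree with trivial coefficients. Fix an orientation of the symmetric space, so that this class is a number. This defines the \emph{archimedean modular symbol}
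\[
\wp_{\xi,\chi}:\RH_{\xi,\chi}\to\C .
\]
We use the same measures and orientation for $(\xi_0,\chi_0)$. They trivialize the lines denoted $\mathfrak M_{n',\K}$ and $\mathfrak O_{n',\K}$ in \cite{JLS}.

\subsection{Period relations and non-vanishing}

The map $\jmath_{\xi,\chi}:=\jmath_\mu\otimes\jmath'_\nu\otimes\jmath_\chi$ induces an isomorphism $\RH_{\xi_0,\chi_0}\to\RH_{\xi,\chi}$. Put
\begin{align*}
c_{\xi,\chi}&:=\prod_\sigma\prod_{i+k\leq n}(\varepsilon_\psi\mathrm i)^{m_{ik}^\sigma},\\
\varepsilon_\sigma&:=\prod_{i>k,\ i+k\leq n}(-1)^{m_{ik}^\sigma}&&\text{if }r_\sigma=n,\\
\varepsilon_\sigma&:=(-1)^{(n+1)\sum_k\nu_k^\sigma}\prod_{i>k,\ i+k\leq n}(-1)^{m^\sigma_{n+1-i,\,n+1-k}}&&\text{if }r_\sigma=n+1 .
\end{align*}
Let $\Gamma_\R(s):=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_\C(s):=2(2\pi)^{-s}\Gamma(s)$. In Case $(-)$ fix $\iota\in\CE$ and put
\[
\alpha(s):=\prod_i\frac{\Gamma_\C(s+\max\{m^\iota_{i,n+1-i},\,m^{\bar\iota}_{n+1-i,i}\})}{\Gamma_\C(s)},\qquad
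g_{\xi,\chi}(s):=\frac{\RL(s,\eta_0\chi_0^n)}{\RL(s,\eta\chi^n)}\,\alpha(s).
\]
Here $1\leq i\leq n$ if $\K\cong\C$, and $1\leq i\leq n/2$ if $\K\cong\R$. If $\K\cong\R$ and $n$ is odd, $\alpha(s)$ has the further factor $\Gamma_\R(s+2\lceil m/2\rceil)/\Gamma_\R(s)$, where $m:=m^\iota_{(n+1)/2,(n+1)/2}$. In the other two cases put $\alpha:=1$. By \eqref{e:bal}, $1/\alpha$ is a polynomial whose zeros are positive integers.

\begin{thm}[Jin-Liu-Sun]\label{t:main}\
\begin{itemize}
\item[(a)] One has $\wp_{\xi_0,\chi_0}=\Omega_{\xi,\chi}\cdot\wp_{\xi,\chi}\circ\jmath_{\xi,\chi}$, where
\[
\Omega_{\xi,\chi}:=c_{\xi,\chi}\prod_\sigma\varepsilon_\sigma\cdot
\begin{cases}
1,&\text{Case }n'=n-1;\\
(-1)^{\binom n2\sum_\sigma l_\sigma}\,g_{\xi,\chi}(0),&\text{Case }(-);\\
(-1)^{\binom n2\sum_\sigma l_\sigma},&\text{Case }(\pm).
\end{cases}
\]
\item[(b)] The functional $\wp_{\xi,\chi}$ is nonzero. In fact it is nonzero on the isotypic component of each character $\varepsilon_1\otimes\varepsilon_2\otimes\varepsilon_3$ of $\pi_0(\K^\times)^3$ that occurs in $\RH_{\xi,\chi}$ and satisfies $\varepsilon_1\varepsilon_2\varepsilon_3=\sgn^{n'-1}$.
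\end{itemize}
\end{thm}

Here $\sgn$ is trivial if $\K\cong\C$. As in \cite{JLS}, we deduce (b) from (a) and the following result for trivial coefficients, which we do not reprove.
\begin{itemize}
\item[(N)] One has $\wp_{\xi_0,\chi_0}\neq0$ in Case $n'=n-1$ \cite[Theorems A and C]{Sun}, and in Case $(\pm)$ for $n\geq2$ \cite{DX}.
\end{itemize}

The proof of (a) has three steps. Integration by parts shows that translation multiplies the Rankin-Selberg integral by a polynomial $P(s)$, of degree at most an explicit $d$, whose coefficient of $s^d$ is $\kappa^{-d}$ times the value of $\phi$ at the Pascal matrix. The quotient of the two L-factors supplies $d$ zeros of $P$. Finally, the value of $\phi$ at the Pascal matrix is an explicit sign, because the relevant minors of that matrix equal $1$.

Some ingredients have known sources. Lemma \ref{l:whit} is a form of Kostant's theory of Whittaker modules \cite{Ko}, and the degree used there is the Kazhdan degree (see \cite{GG}). That a large parameter should localize an invariant functional at one orbit in a fibre of the moment map is the point of view of Nelson and Venkatesh \cite{NV}. Januszewski \cite{Jan} compares another family, the cohomologically induced functionals, with the Rankin-Selberg integral up to a polynomial in $s$, using $\mathcal D$-modules. Propositions \ref{p:jmu}--\ref{p:hol}, which make the statement meaningful, are due to \cite{LLS,JLS}. We include proofs of them.

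\section{Translations and invariant vectors}

In this section we prove Propositions \ref{p:jmu}--\ref{p:phi} and evaluate $\phi$ at the Pascal matrix.

We use two standard facts. The first is the translation principle \cite[Sections 7.3, 7.4]{Vo}. Tensoring with $F_\mu^\vee$ and projecting gives an equivalence from representations with the generalized infinitesimal character of $F_\mu$ to those with that of $\C$. It commutes with parabolic induction, and its inverse is obtained in the same way from $F_\mu$. The second is Wigner's lemma \cite[Chapter I]{BW}: if $U$ has a generalized infinitesimal character other than that of $F_\mu$, then $\RH^*(F_\mu^\vee\otimes U)=0$.

\subsection{The translation maps}

\begin{proof}[Proof of Proposition \ref{p:jmu}]
Let $\pi$ be the summand of $F_\mu^\vee\otimes\pi_\mu$ with the generalized infinitesimal character of $\C$. It is irreducible and carries all the cohomology. It suffices to show that the Whittaker functional $v_\mu\otimes\lambda_\mu$ is nonzero on $\pi$, for then $\pi\cong\pi_0$, and we conclude by Schur's lemma and the uniqueness of Whittaker functionals.

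Put $\mathfrak g:=\mathfrak{gl}_k(\K_\C)$. A $\mathfrak g$-module with a given infinitesimal character, generated by a nonzero Whittaker vector for a given nondegenerate character, is unique up to isomorphism \cite[Theorem 3.1]{Ko}. So we may identify $U(\mathfrak g)\lambda_\mu$ with $U(\mathfrak g)\theta$, where
\[
\theta(bu):=b^{-\mu-2\rho}\,\psi_k(u)^{-1}\qquad(b\in\oB_k(\K),\ u\in\RN_k(\K))
\]
and $2\rho$ is the sum of the positive roots. Multiplication of functions maps $F_\mu\otimes U(\mathfrak g)\theta$ to the functions on the open cell that transform on the left by $b^{-2\rho}$. These have the infinitesimal character of $\C$, and $v_\mu\theta\neq0$. Hence $v_\mu\otimes\lambda_\mu$ has a nonzero component with this generalized infinitesimal character, as required.
\end{proof}

We let $D\in F$ act on functions of $x\in\K^{1\times n}$ as the differential operator $D(x,\kappa^{-1}\partial_x)$. This gives equivariant maps
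\[
F\times I_0\to I,\qquad F\times(\CS\otimes\chi_0)\to\CS\otimes\chi .
\]

\begin{proof}[Proof of Proposition \ref{p:jchi}]
The summand of $F^\vee\otimes I$ with the generalized infinitesimal character of $\C$ carries all the cohomology. It is isomorphic to $I_0$, because translation commutes with induction. In Case $(\pm)$ the representation $I_0$ is irreducible. In Case $(-)$ it is $C^\infty(\mathbb P^{n-1}(\K))$, which for $n\geq2$ has the constants as its only nonzero proper subrepresentation (see \cite[Theorem 1.1]{X}). So $\Hom(I_0,F^\vee\otimes I)\cong\Hom(I_0,I_0)$ is a line, and its nonzero elements induce isomorphisms in cohomology.

In Case $(\pm)$ we have $\varphi(te_n)=\bar\iota(t)^{-n}\varphi(e_n)$ for $\varphi\in I_0$. Hence in both cases $(D_0\varphi)(e_n)=C\varphi(e_n)$, where
\begin{equation}\label{e:C}
C:=(-\kappa)^{-\beta}(n)_\beta\prod_{r_\sigma=n}(-1)^{\binom n2l_\sigma}.
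\end{equation}
The required map is $\jmath_\chi(D,\varphi)=C^{-1}D\varphi$.
\end{proof}

\subsection{The invariant vector and Pascal's triangle}

Let $\Pi_k:=\big[\binom{j-1}{i-1}\big]_{1\leq i,j\leq k}$ be the Pascal matrix. Its $j$-th column is $(1+J_k)^{j-1}\mathbf e$. Define $y_0$ by $\Pi_ny_0=-(1+J_n)^n\mathbf e$, so that $[\Pi_n,-\Pi_ny_0]$ consists of the first $n$ rows of $\Pi_{n+1}$. Put
\[
\mathbf p:=(\Pi_n,1_{n'},y_0),
\]
and let $\phi(\mathbf p)$ be the value of $\phi$ at $(\Pi_n,1_{n'})$, $x=e_n$, $y=y_0$.

\begin{lem}\label{l:sign}
The value $\phi(\mathbf p)$ equals $\prod_\sigma\varepsilon_\sigma$, multiplied in Case $(\pm)$ by $(-1)^{\beta+\binom n2l_{\bar\iota}}$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{p:phi} and Lemma \ref{l:sign}]
The space of invariants is a tensor product over $\CE$. So we fix $\sigma$ and drop it from the notation. Attach to a nonzero invariant $\phi$ the rational function $\tilde\phi$ of an $n\times r$ matrix given by
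\[
\tilde\phi(g):=\phi(g,1_{n'},e_n)\ \text{ if }r=n,\qquad
\tilde\phi([g,-gy]):=\phi(g,1_n,y)\ \text{ if }r=n+1 .
\]
It is nonzero, by the invariance of $\phi$ and the density of $e_n\oB_n(\C)$ in $\C^{1\times n}$. It satisfies
\begin{equation}\label{e:semi}
\tilde\phi(bAb_1^{-1})=b^\mu\,b_1^{\nu}\det(b_1)^l\,\tilde\phi(A)\qquad(b\in\oB_n(\C),\ b_1\in\oB_{r-1}(\C)).
\end{equation}

\emph{Reduction to minors.} Let $\Delta_{ij}$ be the minor in the rows $1,\dots,i$ and the columns $j+1,\dots,j+i$. Consider those with $1\leq i\leq n$, $j\geq0$ and $i+j\in\{r-1,r\}$. The matrices on which none of them vanishes form one orbit of $\oB_n(\C)\times\oB_{r-1}(\C)$. Indeed, Gaussian elimination turns the first $r-1$ columns into $w_{r-1}$, with a zero row beneath if $r=n$. The minors with $i+j=r$ are then the entries of the last column up to sign, and diagonal matrices scale these entries to $1$.

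So $\tilde\phi$ has no zero or pole on this orbit. As minors are irreducible, $\tilde\phi$ is a constant multiple of $\prod\Delta_{ij}^{d_{ij}}$ for some integers $d_{ij}$. By \eqref{e:semi},
\[
\mu_p=\sum_{i\geq p}d_{ij},\qquad \nu_q+l=-\sum_{j<q}d_{ij}\quad(q<r).
\]
If $p+q\leq r$, then $j<q$ implies $i\geq p$. Therefore
\begin{equation}\label{e:md}
m_{pq}=\sum_{i\geq p,\ j\geq q}d_{ij}\qquad(p+q\leq r).
\end{equation}

\emph{The Pascal matrix.} The columns $j+1,\dots,j+i$ of $\Pi_r$ arise from its first $i$ columns by applying the lower unipotent matrix $(1+J_r)^j$. Hence $\Delta_{ij}(\Pi_r)=1$, and $\tilde\phi=\phi(\mathbf p)\prod\Delta_{ij}^{d_{ij}}$.

\emph{The point $\tilde z$.} Put $\zeta_k:=z_kz_{k-1}^{-1}$. Let $A^\dagger:=w_k{}^tAw_k$ be the reflection of a $k\times k$ matrix in the anti-diagonal. The recursion for $z_k$ gives $\zeta_1=[1]$ and
\[
\zeta_k^{\pm1}=\begin{bmatrix}(\zeta_{k-1}^{\pm1})^\dagger&\pm\mathbf e\\0&1\end{bmatrix}.
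\]
The formula with the upper sign is immediate. It shows that $\zeta_k$ and $z_k$ are upper unipotent, and the formula with the lower sign follows. For $i,j\geq1$ we obtain
\[
\Delta_{ij}(\zeta_k^{\pm1})=
\begin{cases}
\Delta_{ij}(\zeta_{k-1}^{\pm1}),&i+j=k-1;\\
\pm(-1)^{i-1}\Delta_{i-1,j-1}(\zeta_{k-1}^{\pm1}),&i+j=k,
\end{cases}
\]
the second line by expansion along the last column. The minors with $i=0$ or $j=0$ equal $1$. By induction, for $i+j\in\{k-1,k\}$,
\[
\Delta_{ij}(\zeta_k)=\prod_{p\leq i,\ q\leq j,\ p>q}(-1),\qquad
\Delta_{ij}(\zeta_k^{-1})=\prod_{p\leq i,\ q\leq j,\ p\geq q}(-1).
\]

If $r=n$, then $\phi(\tilde z)=\tilde\phi(\zeta_n)$ by invariance, and \eqref{e:md} gives $\phi(\tilde z)=\varepsilon_\sigma\phi(\mathbf p)$. If $r=n+1$, then invariance gives
\[
\phi(\tilde z)=(-1)^{\binom n2l}\,\phi((\zeta_n^{-1})^\dagger,1_n,\mathbf e)
=(-1)^{\binom n2l}\,\tilde\phi([(\zeta_n^{-1})^\dagger,-\mathbf e]).
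\]
The last matrix consists of the first $n$ rows of $\zeta_{n+1}^{-1}$. By \eqref{e:md},
\[
\phi(\tilde z)=(-1)^{\binom n2l}\,\phi(\mathbf p)\prod_{p\geq q,\ p+q\leq n+1}(-1)^{m_{pq}} .
\]
In both cases $\phi(\tilde z)\neq0$ for every nonzero invariant $\phi$, which proves Proposition \ref{p:phi}.

It remains to see that the last product is $(-1)^\beta\varepsilon_\sigma$. In $\{1,\dots,n\}^2$ consider the three sets
\[
\{p\geq q,\ p+q\leq n+1\},\qquad\{p<q,\ p+q\geq n+2\},\qquad\{p+q=n+1\}.
\]
Counted with multiplicity, they have $2\min\{p,n+1-p\}$ points in row $p$, and $|n+2-2q|+1$ points in column $q$. So the sum of $m_{pq}=(\mu_p+l)+\nu_q$ over all three is congruent to $(n+1)\sum_q\nu_q$ modulo $2$. The second set is the one that occurs in $\varepsilon_\sigma$, and the sum over the third is $\beta$.
\end{proof}

\section{Proof of the period relations}

Let $V_0=\pi_0\otimes\pi_0'\otimes\CS$ and $\Lambda_0$ be the space and the functional attached to $\xi_0$. Write $\phi=\sum_av_a\otimes v_a'\otimes D_a$, and define a $G_{n'}$-homomorphism $T:V_0\otimes\chi_0\to V\otimes\chi$ by
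\[
T(f\otimes f'\otimes\Phi):=\sum_a\jmath_\mu(v_a,f)\otimes\jmath'_\nu(v_a',f')\otimes D_a\Phi .
\]
Put
\[
d:=\sum_\sigma\sum_{i+k\leq r_\sigma}m_{ik}^\sigma=\beta+\sum_\sigma\sum_{i+k\leq n}m_{ik}^\sigma .
\]
The period relations come from the following identity at $s=0$.

\begin{thm}\label{t:key}
For every $v\in V_0$, as functions of $s$,
\[
\RZ_{\xi_0,\chi_0}(s,v)=(\varepsilon_\psi\mathrm i)^d\,\phi(\mathbf p)\,\alpha(s)\,\RZ_{\xi,\chi}(s,Tv).
\]
\end{thm}

\subsection{Deduction of the main theorem}

When $n'=n$, we pass from $\CS$ to $I$ by Tate's integral
\[
\mathrm f_{\chi,s}(\Phi)(x):=\frac1{\RL(ns,\eta\chi^n)}\int_{\K^\times}\Phi(tx)\,(\eta\chi^n)(t)\,|t|_\K^{ns}\,\mathrm d^\times t .
\]
It is entire in $s$ and lies in $I_{\eta,\chi|\cdot|_\K^s}$. If $\varphi_s$ is replaced by $\mathrm f_{\chi,s}(\Phi)$, then \eqref{e:Zcirc} unfolds to $\RZ_{\xi,\chi}(s,f\otimes f'\otimes\Phi)$.

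\begin{proof}[Proof of Proposition \ref{p:hol}]
Multiply $\varphi\in I$ by a fixed nonzero, nonnegative, radial function in $C_c^\infty(\K^{1\times n}\setminus\{0\})$, and call the product $\Phi$. Then $\RL(ns,\eta\chi^n)\,\mathrm f_{\chi,s}(\Phi)=h(s)\varphi_s$, where $h$ is entire and $h(0)\neq0$. So \eqref{e:Zcirc} equals
\[
h(s)^{-1}\,\RL(ns,\eta\chi^n)\,\RZ_{\xi,\chi}(s,f\otimes f'\otimes\Phi).
\]
In Case $(\pm)$ the L-factor is regular at $0$, and we conclude by (J).

In Case $(-)$ it has a simple pole. It suffices to show that $\RZ_{\xi,\chi}(0,f\otimes f'\otimes\Phi)=0$ whenever $\Phi$ vanishes near the origin. As in \cite{JLS}, we use that $\pi_\mu\widehat\otimes\pi_\nu\widehat\otimes\CS\otimes\chi$ has at most one continuous invariant functional up to scalars \cite[Theorem C]{SZ}. Taylor expansion at the origin maps $\CS\otimes\chi$ onto $F\otimes\chi_0$. So it is enough to find a nonzero homomorphism from $U:=\pi_\mu\otimes F\otimes\chi_0$ to $\pi_\nu^\vee$.

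Since $\eta_0\chi_0^n=1$, we have $\pi_0'^\vee\cong\pi_0\otimes\chi_0$. This is a direct summand of $F_\mu^\vee\otimes\pi_\mu\otimes\chi_0$, which is a direct summand of $F_\nu\otimes U$ because $\chi$ is balanced. Decompose $U$ by generalized infinitesimal characters. By Schur's lemma, $\pi_0'^\vee$ is a direct summand of $F_\nu\otimes U_1$ for one of the components $U_1$. As $\RH^*(\pi_0'^\vee)\neq0$, this component has the generalized infinitesimal character of $F_\nu^\vee$. The projection onto $\pi_0'^\vee$ gives a nonzero map $U_1\to(F_\nu\otimes\pi_0')^\vee$. Its image lies in the summand with the same generalized infinitesimal character, and this summand is $\pi_\nu^\vee$ by the translation principle.
\end{proof}

In particular,
\begin{equation}\label{e:unfold}
\RZ^\circ_{\xi,\chi}(f\otimes f'\otimes\mathrm f_{\chi,0}(\Phi))=\RZ_{\xi,\chi}(0,f\otimes f'\otimes\Phi).
\end{equation}

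\begin{proof}[Proof of Theorem \ref{t:main}, assuming Theorem \ref{t:key}]
(a) We compare the invariant functionals $\RZ^\circ_{\xi_0,\chi_0}$ and $\RZ':=(\phi\otimes\RZ^\circ_{\xi,\chi})\circ\jmath_{\xi,\chi}$, which induce $\wp_{\xi_0,\chi_0}$ and $\wp_{\xi,\chi}\circ\jmath_{\xi,\chi}$. If $n'=n-1$, then $\RZ'=\RZ^\circ_{\xi,\chi}\circ T$, and the claim follows from Theorem \ref{t:key} and Lemma \ref{l:sign}.

Let $n'=n$. Differentiation under Tate's integral gives, for $D\in F$,
\[
\mathrm f_{\chi,0}(D\Phi)=C'\,D\,\mathrm f_{\chi_0,0}(\Phi)=CC'\,\jmath_\chi(D,\mathrm f_{\chi_0,0}(\Phi)),\qquad
C':=\frac{\RL(s,\eta_0\chi_0^n)}{\RL(s,\eta\chi^n)}\Big|_{s=0}.
\]
By \eqref{e:unfold} and Theorem \ref{t:key},
\[
\RZ^\circ_{\xi_0,\chi_0}=(\varepsilon_\psi\mathrm i)^d\,\phi(\mathbf p)\,\alpha(0)\,CC'\cdot\RZ'
\qquad\text{on }\pi_0\otimes\pi_0'\otimes\mathrm f_{\chi_0,0}(\CS).
\]
In Case $(\pm)$ we have $\mathrm f_{\chi_0,0}(\CS)=I_0$. In Case $(-)$, $\mathrm f_{\chi_0,0}(\Phi)$ is a fixed nonzero multiple of $\Phi(0)$, so $\mathrm f_{\chi_0,0}(\CS)=\RH^0(I_0)$. In both cases the equality therefore passes to the modular symbols.

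We have $(\varepsilon_\psi\mathrm i)^d=c_{\xi,\chi}(\varepsilon_\psi\mathrm i)^\beta$. In Case $(-)$, $\alpha(0)C'=g_{\xi,\chi}(0)$. In Case $(\pm)$, $C'=(2\pi)^\beta/(n)_\beta$, so that $(\varepsilon_\psi\mathrm i)^\beta CC'=(-1)^{\beta+\binom n2l_\iota}$. By \eqref{e:C} and Lemma \ref{l:sign}, the constant is $\Omega_{\xi,\chi}$ in both cases.

(b) By (a) we may take $(\xi,\chi)=(\xi_0,\chi_0)$. The group $\pi_0(\K^\times)$ acts on the orientations by $\sgn^{n'-1}$. So $\wp_{\xi_0,\chi_0}$ vanishes on the components with $\varepsilon_1\varepsilon_2\varepsilon_3\neq\sgn^{n'-1}$. In Cases $n'=n-1$ and $(\pm)$ exactly one component remains, and we apply (N). Case $(\pm)$ with $n=1$ is trivial.

In Case $(-)$, by (J) and \eqref{e:unfold}, $\RZ^\circ_{\xi_0,\chi_0}(f\otimes f'\otimes1)$ is a nonzero invariant pairing of the irreducible representations $\pi_0$ and $\pi_0'\otimes\chi_0$. By Poincar\'e duality \cite[Section I.7]{BW}, it pairs $\RH^{b_n}(\pi_0)$ and $\RH^{t_n}(\pi_0')$ perfectly (compare \cite{BR}). So the line with character $\varepsilon_1$ pairs nontrivially with the only line allowed by the sign condition.
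\end{proof}

\subsection{Generalized Whittaker functionals}

We turn to the proof of Theorem \ref{t:key}. Polynomial functions on $\RN_k(\K)$ are the same as regular functions on $\RN_k(\K_\C)$. We grade them by $\deg u^\sigma_{ij}:=j-i$, so that the group law is homogeneous.

For a continuous functional $\ell$ on $\pi_0$ and $u\in\RN_k(\K)$, put
\[
u*\ell:=\psi_k(u)\,\ell\circ u^{-1}.
\]
Let $M$ be the space of those $\ell$ for which $u\mapsto u*\ell$ is a polynomial map into a finite-dimensional space, and let $\deg\ell$ be the degree of this map. The elements of degree at most $0$ are the multiples of $\lambda_0$. Fix $f_0\in\pi_0$ with $\lambda_0(f_0)=1$, and put $[\ell](u):=(u*\ell)(f_0)$.

\begin{lem}\label{l:whit}
Let $\ell\in M$ and $X=E_{ij}^\sigma$.
\begin{itemize}
\item[(a)] One has $\deg[\ell]=\deg\ell$.
\item[(b)] One has $\ell\circ X\in M$, and $[\ell\circ X]-\kappa\tr(u^{-1}J_kuX)\,[\ell]$ has degree at most $\deg\ell+i-j$.
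\item[(c)] The map $\ell\mapsto[\ell]$ is a bijection from $M$ onto the polynomials on $\RN_k(\K)$, and $M=\lambda_0\circ U(\mathfrak{gl}_k(\K_\C))$.
\end{itemize}
\end{lem}

\begin{proof}
Put $e:=\deg\ell$, and write $u*\ell=\sum_{p\leq e}\ell_p(u)$ with $\ell_p$ homogeneous of degree $p$. Since $u_1*(u*\ell)=(u_1u)*\ell$ has degree at most $e$ in $(u_1,u)$, each functional $\ell_p(u)$ has degree at most $e-p$. In particular $\ell_e(u)\in\C\lambda_0$. This proves (a), and the injectivity in (c).

Let $X_h(u)$ be the part of $uXu^{-1}$ on the $h$-th superdiagonal, $h\in\Z$. It is homogeneous of degree $h+i-j$, and
\[
u*(\ell\circ X)=\sum_{p,h}\ell_p(u)\circ X_h(u).
\]
The terms with $p+h\leq e$ have degree at most $e+i-j$. Suppose that $p+h>e$. Then $h\geq1$, and the polynomial $u_1\mapsto u_1*\ell_p(u)$ does not involve the $h$-th superdiagonal of $u_1$. Differentiating it at $u_1=1$ in the direction $X_h(u)$ gives
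\[
\ell_p(u)\circ X_h(u)=\kappa\tr(J_kX_h(u))\,\ell_p(u).
\]
This vanishes unless $h=1$, which forces $p=e$. The remaining term is $\kappa\tr(J_kuXu^{-1})\,\ell_e(u)$, and (b) follows.

The matrix $B:=u^{-1}J_ku-J_k$ is upper triangular. In terms of the columns $u_j$ of $u$, the equation $J_ku=u(J_k+B)$ gives
\begin{equation}\label{e:rec}
u_1=\mathbf e,\qquad u_{j+1}=J_ku_j-\sum_{i\leq j}B_{ij}u_i\quad(j<k).
\end{equation}
So the entries $B^\sigma_{ji}=\tr(u^{-1}J_kuE^\sigma_{ij})$ with $j\leq i<k$ are polynomial coordinates on $\RN_k(\K_\C)$. They are homogeneous of degree $i-j+1$. By (b) and induction on the degree, every polynomial equals $[\ell]$ for some $\ell\in\lambda_0\circ U(\mathfrak{gl}_k(\K_\C))$.
\end{proof}

The same holds for $\pi_0'$, with $-\kappa$ in place of $\kappa$. Call the resulting space $M'$.

If $n'=n$, let $M''$ consist of the functionals $\ell(\Phi)=(q(\kappa^{-1}\partial_x)\Phi)(e_n)$ on $\CS$, where $q$ is a polynomial in $y\in\K_\C^{n\times1}$. Put $[\ell]:=q$ and $\deg y^\sigma_j:=n+1-j$. As $X=E_{ij}^\sigma$ acts on $\CS$ by $x_i^\sigma\partial/\partial x_j^\sigma$, we have
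\[
[\ell\circ X]=\kappa\tr(ye_nX)\,q+y_j^\sigma\,\partial q/\partial y_i^\sigma ,
\]
and the last term has degree at most $\deg q+i-j$. If $n'=n-1$, put $M'':=\C$.

Taken together, these maps identify the space $\CM:=M\otimes M'\otimes M''$ of functionals on $V_0$ with the polynomials on
\[
Y:=\RN_n(\K_\C)\times\RN_{n'}(\K_\C)\times\K_\C^{n\times1}.
\]
Write $\ell_q$ for the functional with $[\ell_q]=q$. Let $\RN_{n'}$ act on $Y$ by $(u,u',y).h:=(uh,u'h,h^{-1}y)$. The two Whittaker characters cancel, so
\begin{equation}\label{e:equiv}
[\ell_q\circ h^{-1}](\mathbf y)=q(\mathbf y.h)\qquad(\mathbf y\in Y,\ h\in\RN_{n'}(\K)).
\end{equation}
Put $\mathfrak h:=\mathfrak{gl}_{n'}(\K_\C)$, and define $\mathbf m:Y\to\mathfrak h$ by
\[
\mathbf m:=(u^{-1}J_nu)_{n'}-u'^{-1}J_{n'}u'+ye_n ,
\]
where $(\,\cdot\,)_{n'}$ is the upper left block of size $n'$. For $X=E^\sigma_{ij}\in\mathfrak h$, acting diagonally on $V_0$, we have shown that
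\begin{equation}\label{e:symbol}
\deg\big([\ell_q\circ X]-\kappa\tr(\mathbf mX)\,q\big)\leq\deg q+i-j .
\end{equation}

The matrix $\mathbf b:=u'\mathbf mu'^{-1}$ is upper triangular and $\RN_{n'}$-invariant. Its entry $\mathbf b^\sigma_{ji}$ is homogeneous of degree $i-j+1$. Each orbit in $Y$ meets the slice $u'=1$ once. On this slice the first $n-1$ columns of $\mathbf b$ determine $u$ by \eqref{e:rec}, and if $n'=n$ the last column then determines $y$. Hence the $\mathbf b_{ji}^\sigma$ with $j\leq i$ generate the algebra of invariant polynomials. For $\mathbf b=-1_{n'}$ the equations read $u_{j+1}=(1+J_n)u_j$ and $uy=-(1+J_n)u_n$. Thus
\begin{equation}\label{e:pascal}
\mathbf b(\mathbf p)=-1_{n'} .
\end{equation}

\subsection{Integration by parts}

Put $\chi_s:=\chi_0|\cdot|_\K^s$. For an invariant polynomial $q$ and $v\in V_0$, put
\[
\mathcal I_s(q,v):=\int_{\RN_{n'}(\K)\backslash G_{n'}}\ell_q(g.v)\,\chi_s(g)\,\mathrm dg .
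\]

All integrals in this subsection converge absolutely for $\mathrm{Re}(s)$ large. To see this, write $g=tk$, with $t=\diag(t_1,\dots,t_{n'})$ and $k$ in the standard maximal compact subgroup, and put $t_{n'+1}:=1$. The usual majorization of Whittaker functions \cite[Section 3]{J} gives
\[
|\Lambda_0(tk.v)|\ll\prod_{i=1}^{n'}|t_i/t_{i+1}|_\K^{-A_0}\,(1+|t_i/t_{i+1}|_\K)^{-A}
\]
for some $A_0$ and all $A$. Bounds of this form are stable under multiplication by algebraic characters of $t$. By Lemma \ref{l:whit}(c), $\CM$ is spanned by the $\Lambda_0\circ R$, where $R$ is a product of matrix units acting on $\pi_0$ or $\pi_0'$ and of partial derivatives acting on $\CS$. Such an $R$ commutes with $t$ up to an algebraic character, and $k^{-1}Rk$ stays bounded in a finite-dimensional space. So every element of $\CM$ satisfies a bound of the same form.

\begin{prp}\label{p:ibp}
Let $q$ be an invariant polynomial on $Y$, homogeneous of degree $e$. There is a polynomial
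\[
P_q(s)=q(\mathbf p)\,(s/\kappa)^e+\text{terms of lower degree}
\]
such that $\mathcal I_s(q,v)=P_q(s)\,\mathcal I_s(1,v)$ for every $v\in V_0$ and $\mathrm{Re}(s)$ large.
\end{prp}

\begin{proof}
We use induction on $e$, the case $e=0$ being clear. For $e>0$ we may assume that $q=\mathbf b_{ji}^\sigma\,q'$, where $j\leq i$ and $q'$ is invariant and homogeneous of degree $e-1-i+j$. Put $X:=E_{ij}^\sigma$, and expand
\[
q'\cdot u'^{-1}Xu'=\sum_aq_aX_a
\]
in the matrix units $X_a$ of $\mathfrak h$. Define
\[
\omega:V_0\to\mathfrak h,\quad\omega(v):=\sum_a\ell_{q_a}(v)X_a,\qquad\text{and}\qquad\ell:=\sum_a\ell_{q_a}\circ X_a .
\]
By \eqref{e:equiv}, $\omega(h.v)=h\,\omega(v)\,h^{-1}$ for $h\in\RN_{n'}(\K)$. Since $\ell(v)$ is the trace of the endomorphism $X'\mapsto\omega(X'.v)$ of $\mathfrak h$, the functional $\ell$ is $\RN_{n'}(\K)$-invariant.

If $X_a$ has position $(i_a,j_a)$, then $q_a$ is homogeneous of degree $e-1-i_a+j_a$. Also $\sum_aq_a\tr(\mathbf mX_a)=q'\tr(\mathbf bX)=q$. So \eqref{e:symbol} gives
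\[
[\ell]=\kappa q+q'',\qquad\text{with $q''$ invariant and }\deg q''<e .
\]

Now consider the function
\[
\Xi(g):=\chi_s(g)\,g^{-1}\omega(g.v)\,g\in\mathfrak h
\]
on $\RN_{n'}(\K)\backslash G_{n'}$. Its right derivative along $X'\in\mathfrak h$ is
\[
\mathrm d\chi_s(X')\,\Xi(g)+[\Xi(g),X']+\chi_s(g)\,g^{-1}\omega(gX'.v)\,g .
\]
As linear functions of $X'$, the three terms have traces
\[
\mathrm d\chi_s(X)\,\chi_s(g)\,\ell_{q'}(g.v),\qquad 0,\qquad \chi_s(g)\,\ell(g.v).
\]
The function $\Xi$ and its right derivatives are integrable, and the measure is right invariant. So these derivatives integrate to zero, and hence so does the sum of the three traces. As $\mathrm d\chi_s(X)=\delta_{ij}(s+\chi_{0,\sigma})$, we obtain
\[
\kappa\,\mathcal I_s(q,v)=-\delta_{ij}\,(s+\chi_{0,\sigma})\,\mathcal I_s(q',v)-\mathcal I_s(q'',v).
\]
Apply the induction hypothesis to $q'$ and to the homogeneous parts of $q''$. Since $q(\mathbf p)=-\delta_{ij}\,q'(\mathbf p)$ by \eqref{e:pascal}, the proposition follows.
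\end{proof}

\begin{lem}\label{l:top}
One has $\Lambda\circ T=\ell_q$ for an invariant polynomial $q$ of degree at most $d$. Its part of degree $d$ is the restriction of $\phi$ to $Y$, taken at $x=e_n$.
\end{lem}

\begin{proof}
For $v\in F_\mu$ put $\lambda^v:=\lambda_\mu(\jmath_\mu(v,\cdot))$. Then $u*\lambda^v=\lambda^{u.v}$ and $\lambda^{v_\mu}=\lambda_0$. In particular $\lambda^v\in M$.

Let $\varrho$ be the cocharacter $t\mapsto\diag(t^{n-1},\dots,t,1)$, taken in every component. It has values in $\GL_{n'}(\K_\C)$. Let $v$ be a weight vector, and expand $u.v$ in a basis of weight vectors. The coefficient of $v_\mu$ is $v(u)$, which is homogeneous of degree $\langle\mu-\wt v,\varrho\rangle$. The other coefficients have smaller degree. Thus $[\lambda^v]$ equals $v(u)$ plus terms of lower degree. The same holds for $F_\nu$. The functional $\Phi\mapsto(D\Phi)(e_n)$ corresponds to the polynomial $D(e_n,y)$.

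We may take the $v_a$ and $v_a'$ to be weight vectors and the $D_a$ to be monomials, with each $v_a\otimes v_a'\otimes D_a$ fixed by $\varrho$. If $D_a(e_n,y)\neq0$, then its degree is $\beta+\binom n2\sum_\sigma l_\sigma-\langle\wt D_a,\varrho\rangle$. So in each term the three degrees add up to
\[
\langle\mu,\varrho\rangle+\langle\nu,\varrho\rangle+\tbinom n2\textstyle\sum_\sigma l_\sigma+\beta=d .
\]
Finally, $q$ is invariant because $\Lambda\circ T$ is.
\end{proof}

\subsection{The zeros of the polynomial}

\begin{lem}\label{l:L}
One has $\RL_{\xi,\chi}(s)=Q(s)\,\alpha(s)\,\RL_{\xi_0,\chi_0}(s)$, where
\[
Q(s):=(2\pi)^{-d}\prod_\sigma\prod_{i+k\leq r_\sigma}(s+r_\sigma+1-i-k)_{m^\sigma_{ik}} .
\]
\end{lem}

\begin{proof}
Attach to the triple $(\sigma,i,k)$ the exponent
\[
\tilde\mu_i^\sigma+\tilde\nu_k^\sigma+\chi_\sigma+\tfrac{n-n'}2=m_{ik}^\sigma+r_\sigma+1-i-k .
\]
By \eqref{e:bal} it is positive exactly when $i+k\leq r_\sigma$. Consider the involution
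\[
(\sigma,i,k)\mapsto(\bar\sigma,\,n+1-i,\,n'+1-k).
\]
By Section \ref{s:gen} and the definition of the L-factors \cite{Kn}, $\RL_{\xi,\chi}(s)$ is a product over its orbits. An orbit with two elements contributes $\Gamma_\C(s+e)$, where $e$ is the larger of its two exponents. A fixed point occurs only when $\K\cong\R$ and $n=n'$ is odd. It contributes the L-factor of the character $x^m\eta_0\chi_0=x^m$, which is $\Gamma_\R(s+2\lceil m/2\rceil)$.

In Case $(-)$, the orbits with $i+k=n+1$ contribute $\alpha(s)$ to $\RL_{\xi,\chi}(s)/\RL_{\xi_0,\chi_0}(s)$. Every other orbit, in all cases, has exactly one element with $i+k\leq r_\sigma$, and this element has the larger exponent. Now use $\Gamma_\C(s+j)=(2\pi)^{-j}(s)_j\,\Gamma_\C(s)$ for integers $j\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:key}]
Since $T$ is equivariant,
\[
\Lambda(g.Tv)\,\chi(g)=(\Lambda\circ T)(g.v)\,\chi_0(g).
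\]
By Lemma \ref{l:top} and Proposition \ref{p:ibp} there is a polynomial
\[
P(s)=\phi(\mathbf p)\,(s/\kappa)^d+\text{terms of lower degree}
\]
such that $\RL_{\xi,\chi}(s)\RZ_{\xi,\chi}(s,Tv)=P(s)\,\RL_{\xi_0,\chi_0}(s)\RZ_{\xi_0,\chi_0}(s,v)$ for $\mathrm{Re}(s)$ large. By Lemma \ref{l:L} and analytic continuation,
\[
Q(s)\,\alpha(s)\,\RZ_{\xi,\chi}(s,Tv)=P(s)\,\RZ_{\xi_0,\chi_0}(s,v).
\]

Let $s_0$ be a zero of $Q$. It is a negative integer, so $\alpha$ is holomorphic at $s_0$. By (J), $\RZ_{\xi,\chi}(s,Tv)$ is entire, and $v$ can be chosen with $\RZ_{\xi_0,\chi_0}(s_0,v)\neq0$. Hence $P$ vanishes at $s_0$ to at least the same order as $Q$. So $Q$ divides $P$. Since $\deg P\leq d=\deg Q$, the quotient is the ratio of the coefficients of $s^d$:
\[
P/Q=\phi(\mathbf p)\,(2\pi/\kappa)^d=\phi(\mathbf p)\,(\varepsilon_\psi\mathrm i)^{-d}.
\]
As $\phi(\mathbf p)=\pm1$, this proves Theorem \ref{t:key}, and with it Theorem \ref{t:main}.
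\end{proof}

\end{document}
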